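# Steenrod Powers and Multivariable Cup Products as Thickened Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tata showed that, mod 2 and on a simplex, Steenrod's $\cup_m$ product counts the intersections of one dual cell with a thickened and shifted copy of another. We extend this to any number of cells, with signs. On any finite complex of convex polytopes, take $p$ copies of the cells dual to a mod $p$ cocycle of degree $q$, with $p$ an odd prime. Thicken them along $q-2s$ generic vector fields and shift them along one more. We prove that their signed intersection is a cocycle representing the Steenrod power $\mathcal P^s$, with no correction terms and no normalizing constant. With two copies, the same rule gives integral $\cup_m$ products on every such complex. On a simplex, we also show that each multivariable cochain operation of McClure–Smith and Berger–Fresse is a single intersection product of dual cells flowed along a Vandermonde frame, with all signs agreeing.

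## 1. Introduction

Steenrod's higher cup products [1] are cochain formulas for the Steenrod squares. Thorngren [2] conjectured that $\alpha\cup_m\beta$ measures the intersection of the dual cells after one collection is thickened along $m$ vector fields and shifted along another. Tata [3] proved this on a simplex with $\mathbb Z_2$ coefficients, using a Vandermonde frame. The first two questions left open in [3] ask whether the method works on other cell decompositions, and whether it reaches the mod $p$ Steenrod operations.

The geometric work since then has concentrated on products of two cochains. Chen and Tata [4] treated hypercubic lattices, including signs. Friedman, Medina-Mardones and Sinha [5] obtained the cubical $\cup_0$ from a smooth flow and proposed seeking a geometric description of the higher operations. Laplante-Anfossi and Williams [6] described the simplicial $\cup_m$ by zonotopal tilings. On a general polytope, $\cup_0$ is given by the fan displacement rule [7, 8]. A construction of $\cup_m$ from convex geometry and a generic basis is announced in [9], and framed polytopes are studied in [10].

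Operations with more inputs are understood algebraically. The multivariable products of [11, 12] give the $E_\infty$ structure on simplicial cochains. Formulas for the odd Steenrod powers on simplices or cubes are built from resolutions of the cyclic group in [13, 14, 15]. Cheng [16] gives a geometric construction of a different kind, by cyclic product maps between spaces of mod $p$ cycles.

In this note we show that these operations are thickened intersections too. Our main result, Proposition 2, is the formula
$$\mathcal P^s[\alpha]=\big[\cup_{q-2s}(\underbrace{\alpha,\dots,\alpha}_{p})\big],\qquad \alpha\in Z^q(X;\mathbb Z_p).$$
Here $X$ is any finite polyhedral complex, and $\cup_m(\alpha,\dots,\alpha)$ is the signed intersection of copies of the dual of $\alpha$, each thickened along the same $m$ fields. This answers both questions of [3] for polyhedral decompositions. Our second result, Proposition 4, realizes every operation of [11, 12] as a signed intersection on the simplex. These operations are indexed by words, and the interpretation in [3] covers the words $1212\cdots$ mod 2. To our knowledge both results are new.

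Several ideas are borrowed. The thickening is that of [2, 3], and the description of mod 2 operations by double points of projections goes back to McCrory [17]. Our cancellation mod $p$ is a geometric relative of the binomial cancellation for iterated $\cup_1$ products [18, 19]. The transversality argument adapts Mather's proof for generic projections [20].

Section 2 sets up the dual cells, and Section 3 warms up on the simplex. Section 4 states and proves the main proposition, using a transversality lemma proved in Appendix A. Section 5 treats the multivariable products and does not depend on Section 4.

## 2. Preliminaries

### 2.1 Cochains

Let $X$ be a finite polyhedral complex: a finite collection of convex polytopes in a Euclidean space, closed under taking faces and meeting face to face. For a cell $P$, let $V_P$ be the space of vectors parallel to it. An orientation of $P$ is a nonzero $o_P\in\Lambda^{\dim P}V_P$ up to a positive factor, and $\sim$ denotes equality up to such a factor. An ordered simplex is oriented by the wedge of its successive edge vectors.

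Contraction with a covector $y$ is an odd derivation $\iota_y$. If $F$ is a facet of $G$ with outward conormal $\nu$, the incidence sign and the coboundary are given by
$$\iota_\nu o_G\sim[G:F]\,o_F,\qquad \delta\alpha(G)=\sum_F[G:F]\,\alpha(F).$$

### 2.2 The dual cells

Inside $P$, the cell dual to a face $F$ is its normal cone
$$N_F=N_F^P=\{y\in V_P^*\mid y \text{ attains its maximum over } P \text{ at every point of } F\}.$$
We use the following standard facts. The cone $N_F$ contains no line and spans $V_F^\perp$. Its faces are the $N_G$ with $G\supseteq F$, and the relative interiors of all the cones partition $V_P^*$. If $F\subseteq G$ and $y$ is in the relative interior of $N_G$, then
$$z+ty\in N_F\ \text{ for all large } t\iff z|_{V_G}\in N_F^G. \tag{1}$$

For $P=\Delta^n$, a covector is a function on the vertices modulo constants, and
$$N_I=\{y\mid y(i)=\max y\text{ for all } i\in I\}.$$
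These are the dual cells of [3], magnified around the barycenter. In [3] the shift is much smaller than the thickening. At the scale of the shift, thickening therefore means adding a whole linear subspace.

### 2.3 Frames

A *frame* is a list $b_1,\dots,b_{m+1}$ of real functions on $X$ that are affine on each cell. On a cell $P$, their linear parts are constant vector fields on the space $V_P^*$ where the dual cells live. Put $E_l=\operatorname{span}(b_1,\dots,b_l)\subseteq V_P^*$. We always assume:

**(G1)** $\dim E_l=\min(l,\dim P)$ for every cell $P$ and every $l\le m+1$.

Thickening along $E_m$ is the same as working modulo $E_m$. For a face $F$ of dimension at least $m$, set
$$\bar V_F=V_F\cap\ker b_1\cap\dots\cap\ker b_m,\qquad \bar o_F=\iota_{b_m}\cdots\iota_{b_1}o_F .$$
Then $\bar o_F$ orients $\bar V_F$. Let $\bar N_F$ be the image of $N_F$ in $V_P^*/E_m=\bar V_P^*$.

By (G1) for $F$, we have $E_m\cap V_F^\perp=0$. So $N_F\to\bar N_F$ is a linear isomorphism, and $\bar N_F$ spans the annihilator of $\bar V_F$. When $F$ is a facet of $G$,
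$$\iota_\nu\bar o_G\sim(-1)^m[G:F]\,\bar o_F. \tag{2}$$

## 3. Warm up: intersections on a simplex as lower envelopes

Shift $r$ dual cells of $\Delta^n$ by vectors $v_1,\dots,v_r$, viewed as functions on the vertices. The following test decides whether they meet.

**Envelope test.** *The cells $N_{I_j}+v_j$ have a common point if and only if there are constants $z_j$ such that the functions $f_j=v_j+z_j$ satisfy $f_j(i)=\min_l f_l(i)$ for all $j$ and all $i\in I_j$.*

Given a common point $y$, take $z_j=\max(y-v_j)$. Then $f_j\ge y$, with equality on $I_j$. Conversely, given the $z_j$, take $y=\min_l f_l$.

First let $b_1$ increase along the vertices, and take $v_j=\epsilon^jb_1$ with $0<\epsilon<1$. For $j<l$ the difference $f_j-f_l$ is strictly increasing, so $\max I_j\le\min I_l$. If the dimensions of the $I_j$ add up to $n$, they must be consecutive intervals covering $0,\dots,n$ and overlapping at their endpoints. Every such list occurs, by choosing the $z_j$ so that consecutive functions cross at the shared vertices. Also $o_{I_1}\wedge\dots\wedge o_{I_r}\sim o_{\Delta^n}$. So the signed intersection is the ordinary $r$-fold cup product.

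Next take two cells with $|I_1|+|I_2|=n+m+2$, and the Vandermonde frame
$$b_u(i)=-t_i^{\,u},\qquad t_0>t_1>\dots>t_n>0. \tag{3}$$
Thicken along $E_m$ and shift the first cell by $b_{m+1}$. Then $f_2-f_1$ is an arbitrary monic polynomial of degree $m+1$ in $t$. It must vanish on $I_1\cap I_2$, which has at least $m+1$ elements. So there are exactly $m+1$ shared vertices, and the polynomial changes sign at each. The other vertices are dealt to $I_1$ and $I_2$ in alternating blocks. These are the terms of Steenrod's formula, as found in [3].

## 4. Steenrod powers from $(m+1)$-parameter flows

### 4.1 Defining the thickened intersection

Let $F_1,\dots,F_r$ be faces of $P$, not necessarily distinct, with
$$\dim F_j=m+d_j,\qquad d_j\ge0,\qquad \dim P=m+d_1+\dots+d_r.$$
Thicken each dual cell along $E_m$, shift the $j$-th by $\epsilon^jb_{m+1}$, and form
$$\bigcap_{j=1}^r\big(N_{F_j}+E_m+\epsilon^jb_{m+1}\big),\qquad 0<\epsilon\ll1. \tag{4}$$
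If this is empty, set $\langle F_1,\dots,F_r|P\rangle_m=0$. Otherwise let the bracket be the sign of $c$ in $\bar o_{F_1}\wedge\dots\wedge\bar o_{F_r}=c\,\bar o_P$. For cochains $\alpha_j$ of degrees $m+d_j$ with values in a commutative ring, define
$$\cup_m(\alpha_1,\dots,\alpha_r)(P)=\sum_{F_1,\dots,F_r}\langle F_1,\dots,F_r|P\rangle_m\;\alpha_1(F_1)\cdots\alpha_r(F_r). \tag{5}$$
We set this to zero if some degree is less than $m$, or if $m=-1$. For one cochain of degree at least $m$ we get $\cup_m(\alpha)=\alpha$. For two we write $\alpha\cup_m\beta$.

The shifts $\epsilon^j$ are chosen for the following property.

**(H)** For small $\epsilon$, whether (4) is empty does not depend on $\epsilon$. It is also unchanged if the exponents $1,\dots,r$ are replaced by any strictly increasing list.

To see this, note that the shift amounts $(a_1,\dots,a_r)$ giving a nonempty intersection form a polyhedral cone. At rapidly decreasing positive $a_j$, each of its defining linear forms has the sign of its first nonzero coefficient.

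For a list of faces of $P$, put
$$K_l(F_1,\dots,F_k)=\Big\{(x_j)\in\prod_j V_{F_j}\ \Big|\ \sum_jx_j=0,\ \ b_u(x_j)=0\text{ for all } j \text{ and } u\le l\Big\}.$$
Thus $K_m=0$ says that the $\bar V_{F_j}$ are independent, or equivalently that the thickened cells are transverse.

Fix $m$ and $r$. We call the frame *generic* if (G1) holds and, for every cell $P$ and every list of at most $r$ of its faces, the following hold.

**(G2)** For each $l\le m+1$, $\dim K_l$ is minimal among all choices of $b_1,\dots,b_l\in V_P^*$.

**(G3)** The bracket, when defined, is unchanged by small perturbations of the $b_u\in V_P^*$.

The first two conditions ask certain matrices to have maximal rank. The brackets are semialgebraic functions of the frame with finitely many values. So all three conditions hold outside a proper algebraic subset of $(V_P^*)^{m+1}$. Frames on $X$ restrict onto this space, so generic frames are dense. In particular, almost every list of ambient linear functions is generic.

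**Lemma 1.** *Take a generic frame, faces $F_1,\dots,F_k$ of $P$ with $k\le r$, and points $y_j\in V_{F_j}^\perp$. Then $K_l(F_1,\dots,F_k)=0$ in each of these cases:*

*(a) $l\le m+1$, and the $y_j$ are distinct and congruent modulo $E_l$;*

*(b) $l\le m$, and the $y_j+\epsilon^jb_{l+1}$ are congruent modulo $E_l$, where $\epsilon>0$ is below a bound depending only on the frame.*

The proof is in Appendix A. By (b), a nonempty intersection (4) is a single transverse point modulo $E_m$. Each bracket is therefore found by solving one linear system and checking signs.

### 4.2 Statement of the main proposition

**Proposition 2.** *Let $X$ be a finite polyhedral complex with a generic frame.*

1. *Let $p$ be prime and let $\alpha\in Z^q(X;\mathbb Z_p)$. Put $m=q-2s$ if $p$ is odd and $m=q-s$ if $p=2$, and assume $s,m\ge0$. The $p$-fold intersection $\cup_m(\alpha,\dots,\alpha)$ is a cocycle. Its class is $\mathcal P^s[\alpha]$ for odd $p$, and $Sq^s[\alpha]$ for $p=2$.*

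2. *On simplices of bounded dimension, there is a generalized Vandermonde frame whose brackets depend only on the order of the vertices. With these brackets, Part 1 holds on finite triangulations with any branching structure.*

3. *For integral cochains $\alpha,\beta$ of any degrees $m+d$ and $m+e$, Steenrod's coboundary identity holds in the form*
$$\delta(\alpha\cup_m\beta)=\delta\alpha\cup_m\beta+(-1)^d\alpha\cup_m\delta\beta+(-1)^{m+d}\Big(\alpha\cup_{m-1}\beta-(-1)^{(d+1)(e+1)}\beta\cup_{m-1}\alpha\Big).$$

The Steenrod operations vanish when $m<0$, so Part 1 covers all the nonzero cases.

### 4.3 The coboundary of a thickened intersection

Distinct open dual cells are disjoint, but their thickenings can cross. These crossings are the only obstruction to the Leibniz rule.

A *crossing* in $P$ is a set of distinct faces $G_1,\dots,G_k$ of dimension at least $m$, with $2\le k\le r$, such that

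- $\sum_i\dim\bar V_{G_i}=\dim\bar V_P-1$, and
- the relative interiors of the $\bar N_{G_i}$ share a point $\xi\ne0$.

The lifts of $\xi$ to the $N_{G_i}$ are distinct, so Lemma 1(a) gives $\ker\xi=\bigoplus_i\bar V_{G_i}$. The cones contain no lines, so $\xi$ is unique up to a positive factor. Define a sign $\chi$ by
$$\iota_\xi\bar o_P\sim\chi(G_1,\dots,G_k)\ \bar o_{G_1}\wedge\dots\wedge\bar o_{G_k}.$$

**Lemma 3.** *Let $\alpha_j$ have degree $m+d_j$ with $d_j\ge0$, and let $\dim P=m+\sum_j d_j+1$. Then*
$$\delta\cup_m(\alpha_1,\dots,\alpha_r)(P)=\sum_j(-1)^{d_1+\dots+d_{j-1}}\cup_m(\alpha_1,\dots,\delta\alpha_j,\dots,\alpha_r)(P)-(-1)^mR(P),$$
*where*
$$R(P)=\sum_{\text{crossings}}\chi(G_1,\dots,G_k)\sum_{S_1,\dots,S_k}\kappa\,\prod_{i=1}^k\cup_m\big((\alpha_j)_{j\in S_i}\big)(G_i). \tag{6}$$
*Each crossing is listed once, in any order. The inner sum runs over ordered partitions of $\{1,\dots,r\}$ into $k$ nonempty sets, each read increasingly. The factor $\kappa$ is the Koszul sign of this reordering for the degrees $d_j$.*

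*Proof.* For faces $F_j$ of dimensions $m+d_j$, consider
$$J=\bigcap_j\big(\bar N_{F_j}+\epsilon^jb_{m+1}\big)\subseteq\bar V_P^*.$$
A point of $J$ lies in the relative interiors of cones $\bar N_{G_j}+\epsilon^jb_{m+1}$ with $G_j\supseteq F_j$. By Lemma 1(b) the $\bar V_{G_j}$ are independent. Since $\sum d_j=\dim\bar V_P-1$, there are two possibilities. If every $G_j=F_j$, then $J$ is locally a line. Otherwise exactly one $G_j$ is larger, by one dimension, and $J$ is locally a half-line.

The set $J$ is closed, convex, and contains no line. So if it is nonempty, it is a segment or a ray. It has two ends, counting an end at infinity. To an end with outward direction $\xi$, assign the sign $\sigma$ given by
$$\iota_\xi\bar o_P\sim\sigma\ \bar o_{F_1}\wedge\dots\wedge\bar o_{F_r}.$$
The two ends have opposite signs. Hence the sum of $\sigma\prod_j\alpha_j(F_j)$ over all tuples and all ends is zero. Let's sort its terms.

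*Finite ends.* These correspond to a choice of $j$ and of a face $G$ having $F_j$ as a facet, with $\langle F_1,\dots,G,\dots,F_r|P\rangle_m\ne0$. The covector $\xi$ kills every $\bar V_{F_l}$. The inward direction $-\xi$ restricts on $\bar V_G$ to a positive multiple of the outward conormal of $F_j$. By (2),
$$\sigma=-(-1)^m(-1)^{d_1+\dots+d_{j-1}}[G:F_j]\,\langle F_1,\dots,G,\dots,F_r|P\rangle_m .$$
So the finite ends contribute $-(-1)^m$ times the sum over $j$ in the lemma.

*Ends at infinity.* Here $\xi$ lies in every $\bar N_{F_j}$ and has a unique lift to each $N_{F_j}$. Group the indices with equal lifts into sets $S_1,\dots,S_k$. The lift belonging to $S_i$ lies in the relative interior of some $N_{G_i}$, and $F_j\subseteq G_i$ for $j\in S_i$. The $G_i$ are distinct, because each $N_{G_i}$ projects injectively.

By Lemma 1(a), the $\bar V_{G_i}$ are independent subspaces of $\ker\xi=\bigoplus_j\bar V_{F_j}$. It follows that $\bar V_{G_i}=\bigoplus_{j\in S_i}\bar V_{F_j}$. So either $k=1$ and $G_1$ is a facet of $P$, or the $G_i$ form a crossing.

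Conversely, fix a facet or a crossing with direction $\xi$. Fix a partition and faces $F_j\subseteq G_i$ for $j\in S_i$, with $\sum_{j\in S_i}d_j=\dim\bar V_{G_i}$. By (1), $z+t\xi$ lies in $J$ for all large $t$ exactly when
$$z|_{\bar V_{G_i}}\in\bigcap_{j\in S_i}\big(\bar N^{G_i}_{F_j}+\epsilon^jb_{m+1}\big)\quad\text{for every } i.$$
The restrictions of $z$ to the independent spaces $\bar V_{G_i}$ can be prescribed freely. By (H), this end therefore exists exactly when all the brackets $\langle(F_j)_{j\in S_i}|G_i\rangle_m$ are nonzero. Its sign is $\chi\kappa$ times their product.

The ends with $k\ge2$ contribute $R(P)$. For $k=1$, (2) gives $\chi=(-1)^m[P:G_1]$, so those ends contribute $(-1)^m\delta\cup_m(\alpha_1,\dots,\alpha_r)(P)$. The three contributions add to zero, which is the claim. $\square$

### 4.4 Proof of Part 1

Put $d=q-m$. We show that the intersection defines a cohomology operation, that this operation commutes with suspension, and that this identifies it.

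**The intersection is a cocycle.** Apply Lemma 3 with $r=p$ and all $\alpha_j=\alpha$. The terms containing $\delta\alpha$ vanish. Either $d$ is even or $p=2$, so $\kappa=1$ in $\mathbb Z_p$. For a fixed crossing, a term of (6) then depends only on the sizes $r_i=|S_i|$. The number of partitions with these sizes is
$$\frac{p!}{r_1!\cdots r_k!}.$$
Since $k\ge2$, every $r_i$ is less than $p$, and this number is divisible by $p$. So $R=0$.

**Its class is natural.** Let $f:X\to Y$ be a continuous map to a finite simplicial complex with its own generic frame. Suppose $[\alpha]=f^*[\beta]$. We claim
$$[\cup_m(\alpha,\dots,\alpha)]=f^*[\cup_m(\beta,\dots,\beta)]. \tag{7}$$

Build a mapping cylinder $Z$ as follows. In $X\times[0,1]$, leave $X\times0$ unchanged. Triangulate $X\times1$ finely enough that $f$ has a simplicial approximation. In order of increasing dimension, subdivide each $P\times[0,1]$ by coning its boundary from an interior point. Then attach the simplicial mapping cylinder to $X\times1$.

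Each cell of $Z$ is the join of a cell of $X$ with a simplex on the other vertices, where either may be empty. So $Z$ is a polyhedral complex inside the join of $X$ with a large simplex. The frames on $X$ and $Y$ extend to $Z$, by assigning any values at the remaining vertices. Perturb the extension to a generic frame. By (G3), a small perturbation changes no bracket on $X$ or $Y$.

The class $[\beta]$ extends to $Z$ and restricts to $[\alpha]$ on $X$. After adding a coboundary, a representative $\gamma$ restricts to exactly $\alpha$ and $\beta$. Formula (5) is computed cell by cell, so the cocycle $\cup_m(\gamma,\dots,\gamma)$ restricts to the two intersections in (7). This proves (7).

Taking $f$ to be the identity onto a triangulation shows that the class is independent of the frame, the cell structure, and the representative. For fixed $d$ we obtain natural operations on finite polyhedra,
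$$\theta_q:H^q(-;\mathbb Z_p)\to H^{q+(p-1)d}(-;\mathbb Z_p),\qquad q\ge d.$$
When $q=d$ we have $m=0$, and Section 3 gives $\theta_d(x)=x^p$.

**It commutes with suspension.** Let $S^1$ be the boundary of a triangle, and let $e$ be the indicator cocycle of one oriented edge $I$. Let $t$ be a function on $S^1$ that is affine on each edge and increasing on $I$. Orient $I\times F$ by $\partial_t\wedge o_F$. The cocycle $e\times\alpha$ takes the value $\alpha(F)$ on $I\times F$ and vanishes on all other cells.

Give $S^1\times X$ a generic frame $(b_0',b_1',\dots,b_{m+1}')$ close to $(t,b_1,\dots,b_{m+1})$. On a cell $I\times P$, projection identifies $\ker b_0'$ with $V_P$, and hence identifies $V_{I\times P}^*/\mathbb Rb_0'$ with $V_P^*$. Under these identifications:

- $N_{I\times F}=0\oplus N_F$ becomes $N_F$;
- $\iota_{b_0'}o_{I\times F}$ becomes a positive multiple of $o_F$;
- $b_1',\dots,b_{m+1}'$ become a small perturbation of $b_1,\dots,b_{m+1}$.

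By (G3),
$$\langle I\times F_1,\dots,I\times F_p|I\times P\rangle_{m+1}=\langle F_1,\dots,F_p|P\rangle_m.$$
On cells not of the form $I\times P$, the intersection of the copies of $e\times\alpha$ vanishes. Therefore
$$\theta_{q+1}(e\times x)=e\times\theta_q(x). \tag{8}$$

**Identifying the operation.** We use the theorem of Serre and Cartan [21, 22]. For $n\ge1$, $H^*(K(\mathbb Z_p,n);\mathbb Z_p)$ is free graded commutative (polynomial if $p=2$). The admissible Steenrod monomials of excess less than $n$, applied to the fundamental class, are among its free generators. In degrees below $2n$, every class of positive degree is an element of the Steenrod algebra applied to the fundamental class.

The space $K(\mathbb Z_p,q)$ has a model with finite skeleta, so $\theta_q$ is given by one of its cohomology classes. For large $q$, it is therefore an element $\theta$ of the Steenrod algebra, of degree $(p-1)d$. This element commutes with $e\times(-)$, which is injective on cohomology. By (8) and downward induction, $\theta_{q'}=\theta$ for all $d\le q'\le q$. In particular $\theta(x)=x^p$ in degree $d$.

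If $d=0$, this gives $\theta=1$. Otherwise, expand $\theta$ in admissible monomials. For odd $p$, an admissible monomial of degree $2s(p-1)$ other than $\mathcal P^s$ has leftmost power $\mathcal P^{s_1}$ with $s_1<s$. Its excess is at most $2s_1+1<d$. For $p=2$, every admissible monomial of degree $s$ other than $Sq^s$ has excess less than $d$.

On the fundamental class of $K(\mathbb Z_p,d)$, these other monomials give distinct free generators. These are linearly independent of each other and of the $p$-th power of the fundamental class. Hence $\theta=\mathcal P^s$, or $\theta=Sq^s$ when $p=2$. Since $q$ can be taken arbitrarily large, Part 1 follows. $\square$

### 4.5 Proof of Part 2

For simplices of each dimension up to the bound, choose finitely many nonzero polynomials in the values $b_u(i)$ whose signs determine the brackets. Include one that vanishes on all nongeneric frames. Let the integer $L\ge2$ exceed all their degrees, and take
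$$b_u(i)=-t_i^{\,L^u},\qquad t_i=\eta^{L^{(m+1)i}},\qquad 0<\eta\ll1.$$

Evaluate one of the polynomials on a face with vertices $i_0<\dots<i_n$. Each monomial becomes, up to sign, a power of $\eta$ whose base $L$ digits are the exponents of that monomial. So these powers are distinct, and their order does not depend on $i_0,\dots,i_n$. For small $\eta$ the lowest power determines the sign. The frame is therefore generic, and its brackets are the same on all ordered faces of a given dimension.

A branching structure orders the vertices of each simplex compatibly with its faces, so these brackets define (5) on a branched triangulation $X$. The cocycle property is checked on one simplex at a time and still holds.

To identify the class, let $X'$ be a copy of $X$ with a global vertex order. Part 1 applies to $X'$. Form the complex $Z$ with simplices $\sigma*\tau'$, where $\sigma\cup\tau$ is a simplex of $X$, and branch it by putting $\sigma$ before $\tau'$. We choose the dimension bound large enough to include $Z$. The inclusions of $X$ and $X'$ in $Z$ are homotopic, and both are homotopy equivalences. Extending $\alpha$ to a cocycle on $Z$ shows that the classes computed on $X$ and $X'$ agree. $\square$

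### 4.6 Proof of Part 3

For $m=0$ there are no crossings, and Lemma 3 is the claim. Let $m\ge1$, and first assume $d,e\ge0$. Then $R(P)=\sum\chi(F,G)\alpha(F)\beta(G)$, summed over ordered crossings.

For such a crossing, lift $\xi$ to $y_1\in N_F$ and $y_2\in N_G$. Write $y_2\equiv y_1+cb_m$ modulo $E_{m-1}$. Use primes in place of bars for the slices and orientations made with $b_1,\dots,b_{m-1}$.

If $c=0$, Lemma 1(a) and a dimension count give $V_P'=V_F'\oplus V_G'$. Then $y_1$ kills $V_P'$, contradicting $\xi\ne0$. If $c>0$, rescaling the $y_i$ shows that $\langle F,G|P\rangle_{m-1}\ne0$.

Conversely, a nonzero bracket $\langle F,G|P\rangle_{m-1}$ gives such $y_1,y_2$ with $c>0$. They lie in the relative interiors, by Lemma 1(b) and a dimension count. They are distinct and have the same image $\xi$. Injectivity of the projections then gives $F\ne G$ and $\xi\ne0$, so we have a crossing.

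Now we compute its sign. The covector $y_2$ is $cb_m$ on $V_F'$ and zero on $V_G'$. The covector $y_1$ is zero on $V_F'$ and $-cb_m$ on $V_G'$. Hence
$$\iota_\xi\bar o_P\sim\iota_{y_1}\iota_{y_2}o_P',\qquad \iota_{y_1}\iota_{y_2}(o_F'\wedge o_G')=-(-1)^dc^2\,\bar o_F\wedge\bar o_G .$$
So $\chi(F,G)=-(-1)^d\langle F,G|P\rangle_{m-1}$. If $c<0$, exchange the faces and use $\chi(F,G)=(-1)^{de}\chi(G,F)$. Altogether,
$$R=-(-1)^d\alpha\cup_{m-1}\beta-(-1)^{de+e}\beta\cup_{m-1}\alpha,$$
and Lemma 3 gives the identity.

It remains to treat small degrees. If $d<-1$ or $e<-1$, every term vanishes. If $d=e=-1$, the last two terms cancel and the others vanish. So suppose one cochain has degree $m-1$ and the other has degree $\dim P\ge m$.

For $l\in\{m-1,m\}$, orient each $l$-face by $\iota_{b_l}\cdots\iota_{b_1}o_F>0$. Let $B_l^\pm$ be the sum of the $l$-faces whose dual cells meet $\pm b_{l+1}+E_l$. If $\dim P=l$, this is $P$. Otherwise, by (G1), these faces map isomorphically to the upper or lower facets of the image of $P$ under $(b_1,\dots,b_{l+1})$. They are the targets and sources of [10].

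Each of $B_m^\pm$ tiles the image of $P$ in $\mathbb R^m$. Interior facets of the tiling cancel in the boundary, leaving
$$\partial B_m^\pm=(-1)^{m-1}(B_{m-1}^+-B_{m-1}^-).$$
For $\gamma$ of degree $l$ and $\zeta$ of degree $\dim P$, definition (5) gives
$$(\gamma\cup_l\zeta)(P)=\gamma(B_l^-)\zeta(P),\qquad (\zeta\cup_l\gamma)(P)=\gamma(B_l^+)\zeta(P).$$
After these substitutions, the required identity is the boundary formula for $B_m^-$ if $d=-1$, and for $B_m^+$ if $e=-1$. $\square$

## 5. Multivariable cup products from Vandermonde flows

### 5.1 Defining the flow

We first recall the operations of [11, 12]. Let $w(1)\cdots w(r+k)$ be a word using all the letters $1,\dots,r$, with adjacent letters distinct. A position is a *caesura* if its letter occurs again later. There are $k$ caesuras $\pi_1<\dots<\pi_k$. Write $c_a=w(\pi_a)$, and let $\pi_a^+$ be the next position with that letter.

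A *cut* is a sequence $0=n_0\le n_1\le\dots\le n_{r+k}=n$ in which the intervals $[n_{x-1},n_x]$ having the same letter $w(x)$ are disjoint. Let $I_j$ be the union of the intervals with letter $j$. The operation attached to $w$ is dual to
$$AW_w(0,\dots,n)=\sum_{\text{cuts}}\pm\,I_1\otimes\dots\otimes I_r. \tag{9}$$
The sign is that of [12, §2.2]. Give the $x$-th interval degree $n_x-n_{x-1}$, plus one if $x$ is a caesura. Take the Koszul sign of sorting the intervals by letter, keeping the order within each letter, and multiply it by $\prod_a(-1)^{n_{\pi_a}}$.

We'll encode a cut by the position $x_i$ of the interval containing the edge $(i-1,i)$. Put $x_0=1$ and $x_{n+1}=r+k$. Cuts then correspond to sequences $x_0\le\dots\le x_{n+1}$ with $w$ injective on each $[x_i,x_{i+1}]$. The vertex $i$ belongs to $I_j$ exactly when $j\in w([x_i,x_{i+1}])$. In particular, different cuts give different tuples.

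To build the flow, give each letter $j$ a pointer $\mathrm{pos}_0(j)$ at its first occurrence. Obtain $\mathrm{pos}_a$ from $\mathrm{pos}_{a-1}$ by moving the pointer of $c_a$ from $\pi_a$ to $\pi_a^+$. This bookkeeping is modeled on the fundamental simplex of a surjection [23]. With the frame (3), move the $j$-th copy of the dual cells by
$$v_j(\lambda)=\sum_{a=0}^k\lambda_a\,2^{-\mathrm{pos}_a(j)}\,b_{k+1-a},\qquad \lambda_0=1,\quad \lambda_1,\dots,\lambda_k\ge0. \tag{10}$$
So $b_{k+1}$ shifts, the fields $b_k,\dots,b_1$ thicken in one direction, and the word sets the speeds.

Let $I_1,\dots,I_r$ be faces with $\sum_j(|I_j|-1)=n+k$. An *intersection point* is a pair $(\lambda,y)$ with $y\in N_{I_j}+v_j(\lambda)$ for all $j$. It satisfies
$$(y-v_j)(i')-(y-v_j)(i)=0\qquad\text{for consecutive elements } i<i'\text{ of }I_j. \tag{11}$$
List these $n+k$ affine equations by $j$ and then by $i$. Take the unknowns in the order $\lambda_1,\dots,\lambda_k$, followed by the increments $y(i)-y(i-1)$. The *intersection sign* is the sign of the determinant of this system.

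### 5.2 Statement of the proposition on $AW_w$

**Proposition 4.** *Fix $w$ and $n$, and suppose all the ratios $\eta_i=t_i/t_{i-1}$ are sufficiently small. Let $\sum_j(|I_j|-1)=n+k$.*

1. *If $(I_1,\dots,I_r)$ does not come from a cut, there is no intersection point.*
2. *If it comes from a cut, there is exactly one intersection point. It is transverse, and its sign is the sign in (9).*

The hypothesis passes to faces, so one frame serves a whole complex with ordered vertices.

For $w=1212\cdots$, the coefficients of $v_1-v_2$ alternate in sign, as they do for any polynomial whose roots are all positive. So (10) contains all the intersections found in Section 3, and the proposition supplies their signs. The cup-$(p,i)$ products of [13] are sums of operations (9), so they too become sums of intersection products.

For the proof, write the increment of $v_j$ along the $i$-th edge as
$$v_j(i)-v_j(i-1)=\tau_iD_i(j),\qquad D_i(j)=\sum_a\mu_{i,a}2^{-\mathrm{pos}_a(j)},$$
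where
$$h_{a,i}=t_{i-1}^{\,k+1-a}\big(1-\eta_i^{\,k+1-a}\big),\qquad \tau_i=\sum_a\lambda_ah_{a,i},\qquad \mu_{i,a}=\frac{\lambda_ah_{a,i}}{\tau_i} .$$
Each $\mu_i$ is a probability vector on $\{0,\dots,k\}$. As $\eta=(\eta_1,\dots,\eta_n)\to0$, the formula for $h_{a,i}$ gives, uniformly in $\lambda$,
$$\tau_{i+1}/\tau_i\to0,\qquad \mu_{i,a'}\,\mu_{i',a}\to0\quad\text{for } i<i',\ a<a'. \tag{12}$$

### 5.3 Proof of Part 1

There are finitely many tuples. So it suffices to show that a tuple having intersection points along a sequence $\eta\to0$ comes from a cut.

Take the functions $f_j$ from the envelope test, and let $T_i$ be the set of letters minimizing $f_j(i)$. Then $T_i\supseteq\{j\mid i\in I_j\}$. Pass to a subsequence on which the $T_i$ are constant and the $\mu_i$ converge. In this subsection, $\mu_i$ and $D_i$ denote the limits.

Put $A_i=T_i\cup\dots\cup T_n$ and $C_i=T_{i-1}\cap A_i$. We have $|A_0|=r$ and $|T_{i-1}|=|A_{i-1}|-|A_i|+|C_i|$. Summing,
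$$\sum_{i=1}^n(|C_i|-1)=\sum_{i=0}^n|T_i|-r-n\ \ge\ k. \tag{13}$$

If $j\in T_{i-1}$ and $l\in A_i$, then $f_j-f_l$ is nonpositive at $i-1$ and nonnegative at some later vertex. Divide its increase by $\tau_i$ and use (12). In the limit,
$$D_i(j)\ge D_i(l)\qquad\text{for } j\in T_{i-1},\ l\in A_i. \tag{14}$$
In particular, $D_i$ is constant on $C_i$.

Let $a_i^-$ and $a_i^+$ be the least and greatest elements of the support of $\mu_i$. By (12), $a_i^+\le a_{i+1}^-$, so $\sum_i(a_i^+-a_i^-)\le k$. At most $a_i^+-a_i^-$ pointers move between stages $a_i^-$ and $a_i^+$. On the letters whose pointers stay fixed, $D_i$ takes distinct values $2^{-x}$ with $x$ a position. So $C_i$ contains at most one such letter, and
$$|C_i|-1\le a_i^+-a_i^-.$$

Comparing with (13), equality holds throughout. Thus $T_i=\{j\mid i\in I_j\}$, and $C_i$ does contain a letter with a fixed pointer. The value of $D_i$ on $C_i$ is then $2^{-x_i}$ for a position $x_i$.

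Put $x_0=1$, $x_{n+1}=r+k$ and $a_0^+=0$. Take $j\in T_i$ and $a=a_i^+$. Pointers only move forward, so (14) gives
$$2^{-x_i}\ \ge\ D_i(j)\ \ge\ 2^{-\mathrm{pos}_a(j)}\ \ge\ D_{i+1}(j)\ \ge\ 2^{-x_{i+1}},$$
where $D_0$ and $D_{n+1}$ are omitted. Hence $x_i\le x_{i+1}$ and $T_i\subseteq w([x_i,x_{i+1}])$. Finally,
$$\sum_i|T_i|=n+k+r=\sum_i(x_{i+1}-x_i+1).$$
So each inclusion is an equality, and $w$ is injective on each $[x_i,x_{i+1}]$. The tuple comes from a cut. $\square$

### 5.4 Proof of Part 2

Fix a cut $(x_i)$. Let $a_i$ be the number of caesuras strictly before $x_i$, so that $a_0=0$ and $a_n=k$. Then $\mathrm{pos}_{a_i}(j)$ is the first occurrence of $j$ at or after $x_i$, or its last occurrence if there is none.

Say that the caesura $a$ *belongs to edge $i$* if $a_{i-1}<a\le a_i$. In that case $x_{i-1}\le\pi_a<x_i<\pi_a^+$. The letters of these caesuras are distinct from each other and from $w(x_i)$.

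**The equations.** There are two kinds of equations in (11). Each edge $e$ gives
$$y(e)-y(e-1)-\tau_eD_e(w(x_e))=0.$$
Each caesura $a$ belonging to edge $i$ gives a jump in $I_{c_a}$, from $i-1$ to its next vertex $i'$. Subtracting edge equations turns the jump equation into
$$H_a(\lambda):=\sum_{e=i}^{i'}\tau_e\big(D_e(w(x_e))-D_e(c_a)\big)=0 .$$

Suppose we list the equations interval by interval, with the edges of each interval followed by its jump if it has one. Each interval contributes as many equations as its degree. So passing to the order of (11) costs the Koszul sign in (9). Moving the jumps to the front instead costs $\prod_a(-1)^{n_{\pi_a}}$ and leaves a block triangular system. Therefore
$$\text{intersection sign}=\big(\text{sign in (9)}\big)\cdot\operatorname{sign}\det\frac{\partial H}{\partial\lambda}. \tag{15}$$

**Solving them.** For $a$ belonging to edge $i$, put $\rho_a=\mu_{i,a}/\mu_{i,a-1}$. This is a positive multiple of $\lambda_a/\lambda_{a-1}$. So the $\rho_a$ are coordinates on the open orthant, with positive Jacobian.

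For any edge $e$, the ratio $\mu_{e,a}/\mu_{e,a-1}$ equals $\rho_at_{i-1}/t_{e-1}$ times a smooth factor that is $1$ at $\eta=0$. It follows that the $\mu_e$ extend smoothly in $(\rho,\eta)$ to $\eta=0$, where $\mu_e$ has support exactly $[a_{e-1},a_e]$. The ratios $\tau_{e+1}/\tau_e=\sum_a\mu_{e,a}h_{a,e+1}/h_{a,e}$ also extend smoothly and vanish there.

At $\eta=0$ we have $D_i(w(x_i))=2^{-x_i}$, and
$$H_a/\tau_i=2^{-x_i}-(1-M_a)2^{-\pi_a}-M_a2^{-\pi_a^+},\qquad M_a=\sum_{a'\ge a}\mu_{i,a'}. \tag{16}$$
This vanishes exactly when
$$1-M_a=\frac{2^{-x_i}-2^{-\pi_a^+}}{2^{-\pi_a}-2^{-\pi_a^+}}\ \in\ \big(2^{\pi_a-x_i-1},\,2^{\pi_a-x_i}\big).$$
These numbers lie in $(0,1)$ and increase strictly over the caesuras belonging to edge $i$. So they determine a probability vector $\mu_i$ that is positive on $[a_{i-1},a_i]$, and hence a positive solution $\rho$.

The Jacobian of (16) with respect to $\rho$ is positive. Indeed, (16) has positive derivative in $M_a$, and for each edge the map $\rho\mapsto M$ factors as
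$$(\rho_a)\mapsto(\mu_{i,a}/\mu_{i,a_{i-1}})\mapsto(\mu_{i,a})\mapsto(M_a),\qquad a_{i-1}<a\le a_i .$$
The outer maps are triangular with positive diagonal. The middle map is $z\mapsto z/(1+\sum z)$, whose Jacobian is a power of $1+\sum z$.

The implicit function theorem now gives a solution with $\lambda>0$ and $\det(\partial H/\partial\lambda)>0$ for all small $\eta$. It is unique because the equations are affine in $\lambda$. By (15), it has the sign in (9).

**The inequalities.** We must still check that the solution lies in the cones. Let $g_j$ be $v_j-y$, normalized to vanish on $I_j$. We show that $g_j(i)>0$ for $i\notin I_j$. The increments of $g_j$ are $\tau_e\big(D_e(j)-D_e(w(x_e))\big)$.

If $I_j$ has a vertex $i'>i$, then
$$g_j(i)=\sum_{e=i+1}^{i'}\tau_e\big(D_e(w(x_e))-D_e(j)\big).$$
The letter $j$ is absent from $[x_i,x_{i+1}]$ and occurs later. So $\mathrm{pos}_a(j)>x_{i+1}$ for $a\ge a_i$, and $g_j(i)/\tau_{i+1}$ has a positive limit.

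Otherwise let $i''<i$ be the last vertex of $I_j$. Then
$$g_j(i)=\sum_{e=i''+1}^{i}\tau_e\big(D_e(j)-D_e(w(x_e))\big).$$
Every occurrence of $j$ precedes $x_{i''+1}$, so $g_j(i)/\tau_{i''+1}$ has a positive limit. For small $\eta$, the solution is therefore interior to all the cells. $\square$

## 6. Discussion

We've seen that the mod $p$ Steenrod powers come from the same thickening as the squares. The thickened dual of a cocycle crosses itself, and the crossings spoil the Leibniz rule. With $p$ copies, each crossing is counted a multiple of $p$ times, and the intersection becomes a cocycle. For odd $p$ and an integral cocycle $\alpha$, Lemma 3 also shows that $-(-1)^mR/p$ represents the Bockstein of $\mathcal P^s[\alpha]$. So the Bockstein is a weighted count of the crossings.

As in [3], our intersections are computed cell by cell. The global statements follow from the compatibility of the frame with faces, and we have not constructed smooth vector fields on a manifold. Some questions remain.

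1. Can the flows (4) and (10) be realized by smooth flows, in the manner of [5]?
2. For odd $p$ and $m\ge2$, do the brackets in Part 2 of Proposition 2 have a short combinatorial description?
3. Can the crossings be used to give cochain-level Cartan and Adem formulas at odd primes?
4. Is there a mod $p$ counterpart to the description of $w_2$ by frames in [3], giving local formulas for the mod $p$ Wu classes?

## Appendix A. Proof of Lemma 1

(a) Write $y_j=y_1+\sum_{u\le l}c_{ju}b_u$. The vectors $c_j\in\mathbb R^l$ are distinct. Take $x\in K_l$, an index $u\le l$, and any $\phi\in V_P^*$.

Replace $b_u$ by $b_u+t\phi$. By (G2), the matrix defining $K_l$ has maximal rank at $t=0$, so its rank is constant nearby. Thus $x$ extends to a continuous family $x(t)$ in the perturbed kernels. This family satisfies $b_u(x_j(t))=-t\phi(x_j(t))$, while the other $b_{u'}$ with $u'\le l$ vanish on $x_j(t)$.

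Since $y_j$ kills $V_{F_j}$ and $\sum_jx_j(t)=0$,
$$0=\sum_jy_j(x_j(t))=-t\,\phi\Big(\sum_jc_{ju}x_j(t)\Big).$$
Divide by $t$ and let $t\to0$. As $\phi$ was arbitrary, $\sum_jc_{ju}x_j=0$. So $(c_{ju}x_j)_j$ lies in $K_l$.

Iterating, $(f(c_j)x_j)_j\in K_l$ for every polynomial $f$ on $\mathbb R^l$. Choose $f$ equal to $1$ at one $c_j$ and $0$ at the others. The entries of an element of $K_l$ sum to zero, so $x_j=0$. Hence $K_l=0$.

(b) If $\dim P\le l$, the claim follows from (G1). Otherwise $b_{l+1}\notin E_l$. The $y_j$ are then distinct and congruent modulo $E_{l+1}$, so $K_{l+1}=0$ by (a).

For $x\in K_l$, the assumed congruence gives
$$0=\sum_j(y_j+\epsilon^jb_{l+1})(x_j)=\sum_j\epsilon^j\,b_{l+1}(x_j).$$
Fix a basis of each of the finitely many spaces $K_l$. For each basis vector, the right side is a polynomial in $\epsilon$. Take $\epsilon<1$ smaller than every positive root of those polynomials that are nonzero. The displayed equation then forces $b_{l+1}(x_j)=0$ for all $j$. Hence $K_l=K_{l+1}=0$. $\square$
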